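# Background-free ultrasonic imaging of damage in finely structured composites

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work concerns the imaging of softening, voids and cracks in a three-dimensional elastic composite whose microstructure and effective properties are both unknown. The data are the Neumann-to-Dirichlet maps at one frequency, recorded before and after the damage. The undamaged stiffness is bounded, measurable and anisotropic, with arbitrary finite contrast. It is only assumed to lie within a distance $\delta$, in the sense of homogenization, of some smooth isotropic medium. It is first shown that the baseline data determine, up to polynomial factors, the exponentially localized energy of every wave field around every interior point. This leads to an imaging functional that uses no model of the background. The main theorem states that, under mild geometric conditions, the functional recovers the outer shape of the damage within a Hausdorff distance $O(\delta^{\alpha}+|\log\nu|^{-\alpha})$, where $\nu$ is the noise level. Thus, although the problem is exponentially ill-posed, the unknown microstructure limits the resolution only by a power of the grain size, and damage of exponentially small contrast is still located.

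## 1. Introduction

Structural composites are inspected repeatedly during their service life, and the aim of each inspection is to find what has changed. The arrangement of the constituents is rarely known. Even the effective moduli are uncertain and may vary across a part. The signature of early damage can be far weaker than the discrepancy between the specimen and any available model of it.

Existing approaches may be grouped as follows.

(a) *Differential sampling methods* [1, 2, 3] compare two experiments in the presence of unknown scatterers. They require the Green's tensor of a known matrix and exclude transmission eigenvalues. They flag the whole of any pre-existing inclusion that has changed, and they come with no resolution estimate. Pourahmadian and Haddar [3] also point to the need for a wavelength shorter than the microstructural scales, and leave the removal of this restriction open.

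(b) *Probe and monotonicity methods* [4–8] recover the outer shape of inclusions in a known background. The resolution guarantees of [9] allow for a background error that is small pointwise.

(c) *Recovery of the background* is now possible in principle for smooth isotropic bodies [10–13]. These results do not apply to discontinuous anisotropic microstructures.

(d) *Homogenization* replaces the composite by its effective medium [14, 15]. If the discrepancy is treated as noise of size $\varepsilon^\gamma$, where $\varepsilon$ is the grain size, the exponential instability of shape identification [16] leads one to expect a resolution that is only a negative power of $|\log\varepsilon|$.

The present study treats the regime left open in [3], where the microstructure is much finer than the wavelength, and shows that it does not act as noise. There are two main results. Theorem 4.5 gives an explicit quadratic form, built from the baseline data alone, that is comparable to

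$$\int_\Omega e^{-2T|y-z|_1}\big(|u|^2+|\nabla u|^2\big)\,dy$$

for every wave field $u$, every point $z$, and every large $T$ up to a negative power of $\delta$. This form takes over the role that the background Green's tensor plays in (a) and (b). Theorem 5.2 and Corollary 5.5 then give a reconstruction $\widehat D$ of the outer hull $D^\#$ of the damage with

$$\operatorname{dist}_{\rm Hausdorff}(\widehat D,D^\#)\le c\,\big(\delta^\alpha+|\log\nu|^{-\alpha}\big).$$

The damage may be disconnected and non-convex. Neither the microstructure nor the effective medium is reconstructed, and no condition on transmission eigenvalues is needed.

Several ingredients have precedents. Three-ball inequalities with remainders and Carleman-type estimates in periodic homogenization appear in [17–19]. The transfer of a Carleman estimate through a shifted coercive problem is used for finite elements in [20]. The displacement–divergence form of the Lamé system is classical, and it is combined with convexified weights in [13]. Quantitative Runge approximation by duality follows [21], and the use of subspaces of finite codimension follows [6]. The splitting of a solution into pieces of exponential growth is in the spirit of Ehrenpreis' fundamental principle [22]. To the author's knowledge, its proof for rough coefficients, its use to read interior energies from boundary data, and the resulting resolution estimate are new.

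Section 2 describes the direct problem. Section 3 introduces the probing operators, and Section 4 establishes their properties. The imaging theorems are in Section 5, and Section 6 lists microstructures to which they apply.

## 2. Preliminaries

The specimen is a Lipschitz domain $\Omega\subset B(0,1)\subset\mathbb R^3$ with connected boundary. Put $\mathbb B=B(0,3)$. Fields are real, $e(u)$ is the symmetric gradient, and $a\odot b$ is the symmetrized tensor product. For a ball $B$, the concentric dilate by a factor $k$ is written $kB$. Fix a frequency $\omega>0$, a bound $E\ge1$, and an integer $m\ge1$.

**Assumption 2.1 (background).** The stiffness $C$ and density $\rho$ of the undamaged specimen extend to measurable fields on $\mathbb B$. The tensor $C$ has the major and minor symmetries, and

$$E^{-1}|X|^2\le X:C:X\le E|X|^2\quad(X=X^{\sf T}),\qquad E^{-1}\le\rho\le E. \tag{1}$$

There is an isotropic medium $(\bar C,\bar\rho)$ satisfying (1), whose Lamé parameters $\bar\lambda,\bar\mu$ and density have $C^{1,1}(\mathbb B)$ norms at most $E$, such that

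$$\|L^{-1}-\bar L^{-1}\|_{L^2(\mathbb B)\to L^2(\mathbb B)}+\|\rho-\bar\rho\|_{H^{-1}(\mathbb B)}\le\delta\le1. \tag{2}$$

Here $L=-\operatorname{div}(C:e(\cdot))$ and $\bar L=-\operatorname{div}(\bar C:e(\cdot))$ carry Dirichlet conditions on $\partial\mathbb B$.

Both media are unknown, and $C-\bar C$ need not be small anywhere. Write $\mathcal L=L-\omega^2\rho$ and $\bar{\mathcal L}=\bar L-\omega^2\bar\rho$.

**Damage.** The damage lies in a nonempty compact set $D\subset\Omega$ with $\operatorname{dist}(D,\partial\Omega)\ge1/E$. It consists of:

- (i) voids $O$;
- (ii) Lipschitz cracks $\Gamma$, with a symmetric interfacial stiffness $0\le K\le E$;
- (iii) modified properties $(C_1,\rho_1)$ on $\Omega_1=\Omega\setminus(\overline O\cup\Gamma)$, with $C_1\le C$ strongly convex and $E^{-1}\le\rho_1\le E$.

Set $(C_1,\rho_1)=0$ in $O$. Outside $D$, $(C_1,\rho_1)=(C,\rho)$. Up to null sets, $\Omega_1$ is a finite union of Lipschitz domains. The *outer hull* $D^\#\subset\Omega$ is the complement of the unbounded component of $\mathbb R^3\setminus D$.

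**Experiments.** On $V_0=H^1(\Omega)^3$ and $V_1=H^1(\Omega_1)^3$, define

$$a_0(u,v)=\int_\Omega e(u):C:e(v),\qquad a_1(u,v)=\int_{\Omega_1}e(u):C_1:e(v)+\int_\Gamma [u]\cdot K[v],$$

where $[u]$ is the jump across $\Gamma$. With $\rho_0=\rho$ and $(u,v)_j=\int\rho_j\,u\cdot v$, put

$$A_j(u,v)=a_j(u,v)-\omega^2(u,v)_j,\qquad \|v\|_j^2=a_j(v,v)+(v,v)_j.$$

A traction $f\in H^{-1/2}(\partial\Omega)^3$ generates fields $u_f\in V_0$ and $u^1_f\in V_1$ through

$$A_0(u_f,v)=\langle f,v\rangle\quad(v\in V_0),\qquad A_1(u_f^1,v)=\langle f,v\rangle\quad(v\in V_1).$$

Their traces on $\partial\Omega$ are $\Lambda_0f$ and $\Lambda_1f$. The measured operators satisfy $\|\tilde\Lambda_j-\Lambda_j\|_{H^{-1/2}\to H^{1/2}}\le\nu<1$.

**Assumption 2.2 (frequency).**

(a) For $j=0,1$ and $w\in V_j$, one has $\|w\|_j\le E\sup\{A_j(w,v):\|v\|_j\le1\}$.

(b) On some subspace of $V_1$ of codimension at most $m$, one has $a_1(w,w)\ge(2\omega^2+1)(w,w)_1$.

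(c) On some subspace of $V_0$ of codimension at most $m$,
$$\omega^2\int_\Omega(\rho-\rho_1)|u|^2\le\frac12\int_\Omega e(u):(C-C_1):e(u).$$

Part (a) says that $\omega$ is not resonant. Part (b) bounds the number of low eigenfrequencies of the damaged body. Part (c) is automatic if no mass is lost. If mass is lost only in Lipschitz voids, it holds for some $m$ by the Korn and Rellich theorems.

**Conventions.** The letter $c$ denotes positive constants depending only on $\Omega,\omega,E,m$. A large integer parameter $T$ is used throughout, and $X\lesssim Y$ means $X\le cT^kY$ with an absolute exponent $k$. An unlabelled norm of a field is the $L^2$ norm, and $\|f\|$ is the $H^{-1/2}$ norm of a traction. Sobolev norms with no domain indicated are taken on $\mathbb B$. Fix a bounded right inverse $\mathcal E:H^{1/2}(\partial\Omega)^3\to H_0^1(B(0,2))^3$ of the trace.

## 3. Probing operators

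Let $\mathcal I=\{-T,\dots,T\}^3$. For $\eta\in\mathcal I$, define a weighted norm of the baseline Cauchy data by

$$|f|_\eta^2=\|e^{-\eta\cdot y}f\|_{H^{-1/2}(\partial\Omega)}^2+\|e^{-\eta\cdot y}\Lambda_0f\|_{H^{1/2}(\partial\Omega)}^2=:\langle f,W_\eta f\rangle .$$

For a sampling point $z\in\Omega$, put

$$\mathcal N_z(f)^2=\min\Big\{\sum_{\eta\in\mathcal I}e^{2\eta\cdot z}|f_\eta|_\eta^2:\ \sum_{\eta\in\mathcal I} f_\eta=f\Big\}=\Big\langle f,\Big(\sum_{\eta\in\mathcal I} e^{-2\eta\cdot z}W_\eta^{-1}\Big)^{-1}f\Big\rangle. \tag{3}$$

Only $\Lambda_0$ enters (3). The same formula with $\tilde\Lambda_0$ defines $\tilde{\mathcal N}_z$. The interior quantity that (3) is designed to measure is

$$\mathfrak E_z(u)^2=\int_\Omega e^{-2T|y-z|_1}\big(|u|^2+|\nabla u|^2\big)\,dy,\qquad |y|_1=|y_1|+|y_2|+|y_3|.$$

## 4. Properties of operators

Let $M=7\sqrt E\,T$, $\mathsf R=(L+M^2)^{-1}$ and $\bar{\mathsf R}=(\bar L+M^2)^{-1}$.

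**Lemma 4.1.** *If $\varphi$ is smooth and $|\nabla\varphi|\le3T$ on $\mathbb B$, then*

$$\|e^\varphi\mathsf RF\|_{H^1}\le c\|e^\varphi F\|_{H^{-1}},\qquad \|e^\varphi(\mathsf R-\bar{\mathsf R})g\|\le c\,\delta^{1/2}\|e^\varphi g\|.$$

*The first bound also holds with $\bar L$ or $-\Delta$ in place of $L$. Moreover, for $v\in H^1_0(\mathbb B)^3$,*

$$\|(\rho-\bar\rho)v\|_{H^{-1}}\le c\,\delta^{1/2}\|v\|_{H^1}. \tag{4}$$

*Proof.* For $w\in H_0^1$ and $0\le s\le2$,

$$\langle Le^{-s\varphi}w,e^{s\varphi}w\rangle=\int e(w):C:e(w)-s^2(\nabla\varphi\odot w):C:(\nabla\varphi\odot w).$$

By Korn's inequality, $e^{s\varphi}(L+M^2)e^{-s\varphi}$ is therefore uniformly coercive on $H_0^1$. The same holds for $\bar L$ and $-\Delta$, which gives the first bound.

Next,

$$\mathsf R-\bar{\mathsf R}=(I-M^2\mathsf R)(L^{-1}-\bar L^{-1})(I-M^2\bar{\mathsf R})$$

has norm at most $\delta$ on $L^2$. The analytic family $s\mapsto e^{s\varphi}(\mathsf R-\bar{\mathsf R})e^{-s\varphi}$ thus has norm at most $\delta$ on $\operatorname{Re}s=0$, and at most $c$ for $0\le\operatorname{Re}s\le2$. The three-lines theorem at $s=1$ gives the second bound.

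Finally, write $\rho-\bar\rho=\operatorname{div}g$ with $g=\nabla\Delta^{-1}(\rho-\bar\rho)$. Then $\|g\|_{L^2}\le c\delta$ and $\|g\|_{L^\infty}\le c$, so $\|g\|_{L^3}\le c\delta^{2/3}$. Since $\|\nabla(v\cdot w)\|_{L^{3/2}}\le c\|v\|_{H^1}\|w\|_{H^1}$, (4) follows. ∎

For a set $U$, let $U_s$ denote its open $s$-neighborhood. Call $(\varphi,U)$ *admissible* if $\varphi$ is as in Lemma 4.1, $U$ is open, $U_{2/T}\Subset\mathbb B$, and

$$\|e^\varphi h\|+\|e^\varphi\nabla h\|\le\vartheta\,\|e^\varphi\Delta h\|\qquad\text{for all }h\in C_c^\infty(U_{2/T}). \tag{5}$$

The small constant $\vartheta=\vartheta(E,\omega)$ is fixed in the next proof.

**Lemma 4.2.** *There are an absolute constant $k_0\ge1$ and a constant $T_0=T_0(E,\omega)$ such that, if*

$$T\ge T_0,\qquad\delta\le T^{-k_0}, \tag{6}$$

*then every admissible pair satisfies*

$$\|e^\varphi v\|_{H^1}\lesssim\|e^\varphi\mathcal Lv\|_{H^{-1}}\qquad\text{for all }v\in H_0^1(U)^3. \tag{7}$$

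*Proof. Step 1: the effective medium.* Let $v\in C_c^\infty(U_{1/T})^3$, $F=\bar{\mathcal L}v$ and $h=\operatorname{div}v$. Then

$$-F=\bar\mu\Delta v+(\bar\lambda+\bar\mu)\nabla h+h\nabla\bar\lambda+2e(v)\nabla\bar\mu+\omega^2\bar\rho v.$$

Solve this for $\Delta v$. Then take its divergence and eliminate $\Delta v$ from the result. This gives

$$\Delta v=G_1,\qquad\Delta h=-\operatorname{div}\frac F{\bar\lambda+2\bar\mu}+G_2,\qquad|G_i|\le c\big(|F|+|\nabla h|+|\nabla v|+|v|\big).$$

Put $q=(-\Delta+M^2)^{-1}\operatorname{div}\big(F/(\bar\lambda+2\bar\mu)\big)$. By Lemma 4.1, $\|e^\varphi q\|_{H^1}\lesssim\|e^\varphi F\|$. Take a cutoff $\chi\in C_c^\infty(U_{2/T})$ at scale $1/T$ that equals one on $U_{1/T}$. The function $h'=h-\chi q$ satisfies

$$\Delta h'=G_2-\chi M^2q-[\Delta,\chi]q.$$

Apply (5) to $h'$ and to the components of $v$. For $X=\|e^\varphi v\|+\|e^\varphi\nabla v\|+\|e^\varphi\nabla h'\|$, one finds $X\le c\vartheta X+cT^k\|e^\varphi F\|$. Fix $\vartheta$ so that $c\vartheta\le\frac12$. By density,

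$$\|e^\varphi v\|\lesssim\|e^\varphi\bar{\mathcal L}v\|\qquad\text{for all }v\in H_0^2(U_{1/T})^3. \tag{8}$$

*Step 2: the composite.* Let $v\in H_0^1(U)^3$, and put

$$F'=\mathcal Lv+\omega^2(\rho-\bar\rho)v,\qquad g=(M^2+\omega^2\bar\rho)v,\qquad\bar v=\bar{\mathsf R}g,\qquad d=v-\bar v.$$

Since $v=\mathsf R(F'+g)$, Lemma 4.1 gives

$$\|e^\varphi v\|_{H^1}\lesssim\|e^\varphi F'\|_{H^{-1}}+\|e^\varphi v\|,\qquad\|e^\varphi d\|\lesssim\|e^\varphi F'\|_{H^{-1}}+\delta^{1/2}\|e^\varphi v\|. \tag{9}$$

The field $\bar v$ lies in $H^2$ and solves $\bar{\mathcal L}\bar v=(M^2+\omega^2\bar\rho)d$.

Take a cutoff $\chi$ at scale $1/T$ that equals one on $U_{1/(3T)}$ and is supported in $U_{2/(3T)}$. Outside $\overline U$, one has $\bar v=-d$ and $(\bar L+M^2)\bar v=0$. On balls of radius $1/(6T)$, the weight $e^\varphi$ is comparable to a constant. Caccioppoli's inequality on such balls gives $\|e^\varphi[\bar{\mathcal L},\chi]\bar v\|\lesssim\|e^\varphi d\|$.

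Applying (8) to $\chi\bar v=v-\chi d$ now yields $\|e^\varphi v\|\lesssim\|e^\varphi d\|$. Together with (9) and (4), this gives

$$\|e^\varphi v\|_{H^1}\lesssim\|e^\varphi\mathcal Lv\|_{H^{-1}}+\delta^{1/2}\|e^\varphi v\|_{H^1}.$$

Under (6), with $k_0$ and $T_0$ large, the last term is absorbed. ∎

Condition (6) is assumed from now on. The constant $T_0$ may be enlarged, depending on $\Omega,\omega,E,m$.

**Lemma 4.3.** *Let $|\eta|\le2T$.*

*(a) Estimate (7) holds with $\varphi=\eta\cdot y$ and $U=B(0,2)$.*

*(b) For every $F\in H^{-1}(\mathbb B)^3$, there is a solution of $\mathcal Lv=F$ in $B(0,2)$ with $\|e^{-\eta\cdot y}v\|_{H^1}\lesssim\|e^{-\eta\cdot y}F\|_{H^{-1}}$.*

*Proof.* Convexify the weight as in [23]. Write $\eta=|\eta|\xi$ with $|\xi|=1$, and set $t=\xi\cdot y$. For a large constant $\beta$, put

$$\varphi=\tau t+\tfrac12\beta t^2,\qquad\tau=\max(|\eta|,6\beta).$$

Then $\tau/2\le\varphi'\le3T$ on $\mathbb B$, where $\varphi'=\partial_t\varphi$. The operator $P=e^\varphi\Delta e^{-\varphi}$ has symmetric part $S=\Delta+\varphi'^2$ and skew part $-2\varphi'\partial_t-\beta$. Their commutator is $4\beta(\varphi'^2-\partial_t^2)$. For compactly supported $w$, it follows that

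$$\|Pw\|^2\ge\|Sw\|^2+4\beta\|\varphi'w\|^2.$$

Since $\|\nabla w\|^2=\|\varphi'w\|^2-\langle Sw,w\rangle$, (5) holds with constant $c\beta^{-1/2}$. Fix $\beta$ so that this constant is at most $\vartheta$. The functions $e^{\pm(\varphi-\eta\cdot y)}$ are bounded in $C^1$, so Lemma 4.2 gives (a).

By (a), the functional $e^{\eta\cdot y}\mathcal L\psi\mapsto\langle F,\psi\rangle$, defined for $\psi\in H_0^1(B(0,2))^3$, has norm $\lesssim\|e^{-\eta\cdot y}F\|_{H^{-1}}$ on a subspace of $H^{-1}$. By the Hahn–Banach theorem it is represented by some $V\in H_0^1$ with the same bound. Then $v=e^{\eta\cdot y}V$ proves (b). ∎

**Lemma 4.4.** *There is an absolute constant $\theta\in(0,1)$ with the following property. Let $B=B(x,R)$ with $4B\subset B(0,2)$ and $R\ge T^{-1/4}$, and let $T^{1/4}\le t\le T^{1/2}$. If*

$$\|u\|_{H^1(4B)}\le1,\qquad\|u\|_{H^1(B)}\le e^{-t},\qquad\|\mathcal Lu\|_{H^{-1}(4B)}\le e^{-t},$$

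*then $\|u\|_{H^1(2B)}\le e^{-\theta t}$.*

*Proof.* The classical Carleman estimate [24, §3] states the following. For a large absolute constant $\beta_1$, the weight $\varphi=\tau e^{-\beta_1|y|^2}$, and all large $\tau$,

$$\tau^{3/2}\|e^\varphi h\|+\tau^{1/2}\|e^\varphi\nabla h\|\le c\|e^\varphi\Delta h\|\qquad\text{for }h\in C_c^\infty(\{\tfrac14<|y|<4\}).$$

Take $\tau=t/2$ and rescale. The weight $\varphi=\tau e^{-\beta_1|y-x|^2/R^2}$ and the annulus $U=\{R/2<|y-x|<7R/2\}$ then form an admissible pair, because $|\nabla\varphi|\le cT^{3/4}$ and (5) holds with constant $c\tau^{-1/2}$.

Apply (7) to $\chi u$, where $\chi\in C_c^\infty(U)$ equals one for $3R/4\le|y-x|\le3R$. With $c_1=e^{-4\beta_1}-e^{-9\beta_1}$, this gives

$$\|u\|_{H^1(2B)}\lesssim e^{\tau}e^{-t}+e^{-c_1\tau}.$$

Since $t\ge T^{1/4}$, the polynomial factor is absorbed by taking $\theta=c_1/4$. ∎

**Theorem 4.5 (interior energy from boundary data).** *Under Assumptions 2.1 and 2.2(a) and condition (6), for all $z\in\Omega$ and all $f\in H^{-1/2}(\partial\Omega)^3$,*

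$$\mathfrak E_z(u_f)\lesssim\mathcal N_z(f)\lesssim\mathfrak E_z(u_f).$$

*The same holds for $\tilde{\mathcal N}_z$ if $\nu\le e^{-5T}$.*

*Proof. Step 1: one linear weight.* We claim that, for $\eta\in\mathcal I$,

$$\|e^{-\eta\cdot y}u_f\|_{H^1(\Omega)}\lesssim|f|_\eta\lesssim\|e^{-\eta\cdot y}u_f\|_{H^1(\Omega)}. \tag{10}$$

The right inequality follows from the trace theorem and the identity $\langle e^{-\eta\cdot y}f,g\rangle=A_0(u_f,e^{-\eta\cdot y}\mathcal Eg)$.

For the left inequality, extend $u_f$ outside $\Omega$ by $e^{\eta\cdot y}\mathcal E(e^{-\eta\cdot y}\Lambda_0f)$. The extension $\tilde u$ lies in $H_0^1(B(0,2))^3$, and

$$\langle\mathcal L\tilde u,\psi\rangle=\langle f,\psi\rangle+\int_{\mathbb B\setminus\Omega}\big(e(\tilde u):C:e(\psi)-\omega^2\rho\,\tilde u\cdot\psi\big).$$

Hence $\|e^{-\eta\cdot y}\mathcal L\tilde u\|_{H^{-1}}\lesssim|f|_\eta$, and Lemma 4.3(a) applies.

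*Step 2: the lower bound.* Suppose $f=\sum f_\eta$. Since $\eta\cdot(y-z)\le T|y-z|_1$, (10) gives $\mathfrak E_z(u_{f_\eta})\lesssim e^{\eta\cdot z}|f_\eta|_\eta$. Summing over the $(2T+1)^3$ indices yields $\mathfrak E_z(u_f)\lesssim\mathcal N_z(f)$.

*Step 3: a partition of unity.* For $|k|\le T$, put

$$\pi_k(t)=\frac{e^{kt}}{\sum_{|j|\le T}e^{jt}},\qquad\sigma_k=\sum_{-T\le j\le k}\pi_j'=-\sum_{k<j\le T}\pi_j'.$$

Then $|\pi_j'|\le2T\pi_j$ and $\sigma_T=0$. If $t\ge0$, then $\pi_j\le\pi_k$ in the first sum. If $t\le0$, the same holds in the second sum. Therefore $|\sigma_k|\le6T^2\pi_k$ for all $t$.

With $t_i=y_i-z_i$ and coordinate vectors $\mathbf e_i$, define

$$\chi_\eta=\prod_{i}\pi_{\eta_i}(t_i),\qquad b_{\eta,i}=\sigma_{\eta_i}(t_i)\prod_{l\ne i}\pi_{\eta_l}(t_l)\,\mathbf e_i,$$

and set $b_{\eta,i}=0$ for $\eta\notin\mathcal I$. Then

$$\sum_\eta\chi_\eta=1,\qquad\nabla\chi_\eta=\sum_i(b_{\eta,i}-b_{\eta-\mathbf e_i,i}),$$

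$$\chi_\eta+|\nabla\chi_\eta|+|b_{\eta,i}|\lesssim e^{\eta\cdot(y-z)-T|y-z|_1}. \tag{11}$$

*Step 4: splitting the field.* Let $u=u_f$. For a bounded vector field $b$, define $F[b]\in H^{-1}(\mathbb B)^3$ by

$$\langle F[b],\psi\rangle=\int_\Omega(b\odot u):C:e(\psi)-e(u):C:(b\odot\psi).$$

This is linear in $b$. Since $\mathcal Lu=0$, one has $\mathcal L(\chi_\eta u)=F[\nabla\chi_\eta]$ in $\Omega$.

By (11) and Lemma 4.3(b), there are fields $v_{\eta,i}$ with

$$\mathcal Lv_{\eta,i}=F[b_{\eta,i}]\ \text{ in }\Omega,\qquad\|e^{-\eta\cdot(y-z)}v_{\eta,i}\|_{H^1}\lesssim\mathfrak E_z(u).$$

Take $v_{\eta,i}=0$ when $\eta_i=T$ or $\eta\notin\mathcal I$. Now put

$$u_\eta=\chi_\eta u-\sum_i(v_{\eta,i}-v_{\eta-\mathbf e_i,i}).$$

Then $\mathcal Lu_\eta=0$ in $\Omega$. Also $\sum_\eta u_\eta=u$, because the corrections telescope. The weights attached to $\eta$ and $\eta-\mathbf e_i$ are comparable on $\Omega$, so

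$$\|e^{-\eta\cdot(y-z)}u_\eta\|_{H^1(\Omega)}\lesssim\mathfrak E_z(u).$$

The tractions $f_\eta$ of the fields $u_\eta$ add up to $f$. Hence (10) gives $\mathcal N_z(f)\lesssim\mathfrak E_z(u)$.

*Step 5: noise.* Since $|\eta\cdot y|\le2T$ on $\Omega$,

$$\|e^{-\eta\cdot y}(\tilde\Lambda_0-\Lambda_0)f\|_{H^{1/2}}\lesssim e^{4T}\nu\,|f|_\eta.$$

If $\nu\le e^{-5T}$, the noise therefore changes each norm $|\cdot|_\eta$, and hence $\mathcal N_z$, by a factor of at most two. ∎

It remains to relate the differential data to the field near the damage. For a ball $B\Subset\Omega$ and $u\in H^1(B)^3$, define the *local signature*

$$Q_B(u)=\int_Be(u):(C-C_1):e(u)+\sup\big\{A_1(u,v)^2:\ v\in V_1,\ \operatorname{supp}v\Subset B,\ \|v\|_1\le1\big\}.$$

Its square root is a seminorm, bounded by $c\|u\|_{H^1(B)}$.

**Lemma 4.6.** *(a) For $0<r\le1/E$ and every $f$,*

$$|\langle f,(\Lambda_1-\Lambda_0)f\rangle|\le cr^{-2}\|u_f\|^2_{H^1(D_{r/2})}.$$

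*(b) On a subspace of tractions of codimension at most $2m$, one has $Q_B(u_f)\le c\,\langle f,(\Lambda_1-\Lambda_0)f\rangle$ for every ball $B\Subset\Omega$.*

*Proof.* Put $u=u_f$ and $w=u^1_f-u\in V_1$. Expanding $A_1(w,w)$ gives

$$\langle f,(\Lambda_1-\Lambda_0)f\rangle=\int_\Omega\Big(e(u):(C-C_1):e(u)-\omega^2(\rho-\rho_1)|u|^2\Big)+A_1(w,w). \tag{12}$$

(a) Let $\chi\in C_c^\infty(D_{r/2})$ equal one near $D$, with $|\nabla\chi|\le c/r$. For $v\in V_1$, the field $(1-\chi)v$ belongs to $V_0$ and vanishes near $D$. Hence $\langle f,v\rangle=A_1(u,(1-\chi)v)$, and so $A_1(w,v)=-A_1(u,\chi v)$. Assumption 2.2(a) gives $\|w\|_1\le cr^{-1}\|u\|_{H^1(D_{r/2})}$. The claim follows from (12).

(b) Require $w$ and $u$ to lie in the subspaces of Assumption 2.2(b) and (c), respectively. This imposes at most $2m$ linear conditions on $f$. The right side of (12) is then at least

$$\frac12\int_\Omega e(u):(C-C_1):e(u)+\frac12\|w\|_1^2.$$

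If $\operatorname{supp}v\Subset B$, then $|A_1(u,v)|=|A_1(w,v)|\le c\|w\|_1\|v\|_1$. This proves (b). ∎

## 5. Design of imaging functionals

Fix $J\ge1$ and a resolution length $r>0$. Set

$$T=\lceil r^{-p}\rceil,$$

where the exponent $p\ge8$, chosen below, depends only on $J$.

A *probe* $\mathcal P$ is a chain of balls $B_j=B(x_j,R_j)$, $0\le j\le n$, with $n\le J\log(1/r)$, such that

$$R_j\ge r,\qquad B_{j+1}\subset2B_j,\qquad16B_j\subset B(0,2),\qquad5B_0\cap B(0,1)=\emptyset.$$

Its *tube* is $\mathcal T=\bigcup_j15B_j$. The imaging functional is

$$\mathfrak D(\mathcal P)=\sup_{f\ne0}\frac{|\langle f,(\tilde\Lambda_1-\tilde\Lambda_0)f\rangle|}{e^{1/r}\int_{\Omega\setminus\mathcal T}\tilde{\mathcal N}_z(f)^2\,dz+e^{-4T}\|f\|^2}. \tag{13}$$

It involves only the measured operators and the geometry of the probe.

A point $x\in D$ is called *$r$-visible* if there is a $(2m+1)$-dimensional space of solutions of $\mathcal Lu=0$ in $B(x,3r)$ on which

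$$Q_{B(x,r)}(u)\ge e^{-1/r}\|u\|^2_{H^1(B(x,3r))}. \tag{14}$$

Lemma 5.4 gives concrete sufficient conditions. Below, $r_0>0$ denotes a constant depending only on $\Omega,\omega,E,m,J$.

**Lemma 5.1.** *The exponent $p=p(J)$ can be chosen so that the following holds for $r\le r_0$, under (6). Let $\mathcal P$ be a probe, let $x\in D\cap\bigcup_j5B_j$, and put $Z=\Omega\setminus\bigcup_j\overline{13B_j}$. If $\mathcal Lu_*=0$ in $B(x,3r)$ and $\|u_*\|_{H^1(B(x,3r))}=1$, then there is a traction $f$ with*

$$\|u_f-u_*\|_{H^1(B(x,r))}\le e^{-3/r},\qquad\|u_f\|_{H^1(Z)}\le e^{-3/r},\qquad\|f\|\le e^{\sqrt T}.$$

*Proof.* Let $\mathcal H=H^1(B(x,r))^3\times H^1(Z)^3$, and let $\mathcal Sf\in\mathcal H$ be the pair of restrictions of $u_f$. By the Hahn–Banach theorem, it suffices to prove that every unit vector $g=(g_1,g_2)\in\mathcal H$ satisfies

$$|(g_1,u_*)_{H^1(B(x,r))}|\le e^{-3/r}+e^{\sqrt T}\|\mathcal S^*g\|. \tag{15}$$

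This is trivial unless $\|\mathcal S^*g\|\le e^{-\sqrt T}$, which we now assume.

Let $w\in V_0$ solve

$$A_0(w,v)=(g_1,v)_{H^1(B(x,r))}+(g_2,v)_{H^1(Z)}\qquad\text{for all }v\in V_0.$$

Then $\mathcal S^*g$ is the trace of $w$. Extend $w$ outside $\Omega$ by $\mathcal E(w|_{\partial\Omega})$, and divide by a constant $c$. The resulting field $\tilde w$ satisfies

$$\|\tilde w\|_{H^1}\le1,\qquad\|\tilde w\|_{H^1(B_0)}\le e^{-\sqrt T},\qquad\|\mathcal L\tilde w\|_{H^{-1}(B')}\le e^{-\sqrt T}$$

for every ball $B'\subset B(0,2)$ that is disjoint from $Z\cup B(x,r)$.

Let $j\ge1$ be the first index with $x\in5B_j$. For $i<j$, the ball $4B_i$ avoids $Z\cup B(x,r)$. Repeated use of Lemma 4.4 therefore carries the smallness of $\tilde w$ from $B_0$ to $B_j$. Moreover, $3r\le|x_j-x|<5R_j$.

For $2r\le|y-x|\le|x_j-x|$, put $B^y=B(y,|y-x|/10)$. These balls have three properties:

- $4B^y\subset12B_j\setminus B(x,r)$;
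- $B^{x_j}\subset B_j$;
- $B^{y'}\subset2B^y$ whenever $|y'-y|\le|y-x|/20$.

Moving first radially toward $x$ and then around it, one reaches each ball of a fixed finite cover of the shell $\Sigma=\{2r<|y-x|<3r\}$. This takes at most $c_2\log(1/r)$ further steps, with $c_2$ absolute.

Choose

$$p=\max\{8,\ 4(J+c_2)\log(1/\theta)\}.$$

All radii are at least $r/5\ge T^{-1/4}$. The smallness exponent starts at $\sqrt T$ and never falls below $\theta^{(J+c_2)\log(1/r)}\sqrt T\ge T^{1/4}$. Every application of Lemma 4.4 is thus legitimate, and

$$\|w\|_{H^1(\Sigma)}\le ce^{-T^{1/4}}\le ce^{-1/r^2}.$$

Finally, take $\chi\in C_c^\infty(B(x,3r))$ equal to one on $B(x,2r)$. Since $B(x,3r)\cap Z=\emptyset$ and $\mathcal Lu_*=0$,

$$(g_1,u_*)_{H^1(B(x,r))}=A_0(w,\chi u_*)-A_0(\chi w,u_*).$$

Every term that survives on the right contains $\nabla\chi$. The right side is therefore at most $cr^{-1}\|w\|_{H^1(\Sigma)}\le e^{-3/r}$ in absolute value. This proves (15). ∎

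**Theorem 5.2.** *Let Assumptions 2.1 and 2.2 hold, and let*

$$r\le r_0,\qquad\delta\le T^{-k_0},\qquad\nu\le e^{-5T}. \tag{16}$$

*For every probe $\mathcal P$:*

*(i) if no ball $16B_j$ meets $D$, then $\mathfrak D(\mathcal P)\le1$;*

*(ii) if some ball $5B_j$ contains an $r$-visible point, then $\mathfrak D(\mathcal P)\ge e^{3/r}$.*

*Proof.* For $r\le r_0$, each of the finitely many factors $cT^k$ below is at most $e^{1/(4r)}$. The noise changes the numerator of (13) by at most $2e^{-5T}\|f\|^2$.

(i) In this case $D_r\subset\Omega\setminus\mathcal T$. For $y\in D_{r/2}$, one has $\int_{D_r}e^{-2T|y-z|_1}dz\ge cT^{-3}$. Lemma 4.6(a) and Theorem 4.5 then give

$$|\langle f,(\Lambda_1-\Lambda_0)f\rangle|\lesssim\int_{D_r}\mathfrak E_z(u_f)^2\,dz\lesssim\int_{\Omega\setminus\mathcal T}\tilde{\mathcal N}_z(f)^2\,dz.$$

Hence $\mathfrak D(\mathcal P)\le1$.

(ii) Let $x$ be the visible point, and let $Y$ be the space in (14). Apply Lemma 5.1 to an orthonormal basis of $Y$, and extend linearly to a map $u_*\mapsto f$. The bounds of that lemma then hold for all unit vectors of $Y$, up to a factor $\sqrt{2m+1}$.

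Since $\dim Y>2m$, some unit vector $u_*$ gives a traction $f$ in the subspace of Lemma 4.6(b). For this $f$,

$$Q_{B(x,r)}(u_f)^{1/2}\ge e^{-1/(2r)}-ce^{-3/r}.$$

Since also $\|f\|\le ce^{\sqrt T}$, the numerator of (13) is at least $ce^{-1/r}$.

If $z\in\Omega\setminus\mathcal T$, then $B(z,r)\cap\Omega\subset Z$. Therefore

$$\mathfrak E_z(u_f)\le\|u_f\|_{H^1(Z)}+e^{-rT}\|u_f\|_{H^1(\Omega)}\le ce^{-3/r}+ce^{\sqrt T-rT}\le ce^{-3/r}.$$

By Theorem 4.5, the denominator of (13) is $\lesssim e^{-5/r}$. The claim follows. ∎

**Reconstruction.** Define

$$\widehat D=\Omega\setminus\bigcup\big\{B_j:\ B_j\text{ belongs to a probe }\mathcal P\text{ with }\mathfrak D(\mathcal P)\le1\big\}.$$

Let $d(y)$ be the distance from $y$ to the complement of $B(0,2)\setminus D^\#$. Say that $D^\#$ is *$\kappa$-accessible*, with $0<\kappa\le1$, if every $y\in\Omega\setminus D^\#$ can be joined to the sphere $\{|y|=3/2\}$ by a curve $\gamma$, parametrized by arc length from $y$, with $d(\gamma(s))\ge\kappa s$. This is a John condition on the exterior of the damage. For some $\kappa$, it holds for any finite family of disjoint Lipschitz inclusions and smooth embedded crack disks.

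**Theorem 5.3.** *Assume the hypotheses of Theorem 5.2, with $J=100/\kappa$. If $D^\#$ is $\kappa$-accessible and every point of $\partial D^\#$ is $r$-visible, then*

$$D^\#\subset\widehat D\subset\{y:\operatorname{dist}(y,D^\#)<40r/\kappa\}.$$

*Proof.* Suppose $\mathfrak D(\mathcal P)\le1$. By Theorem 5.2(ii), the connected set $\bigcup_j2B_j$ avoids $\partial D^\#$. It contains points outside $\Omega$, so it avoids $D^\#$. This proves the first inclusion.

Now let $y\in\Omega$ satisfy $\operatorname{dist}(y,D^\#)\ge40r/\kappa$. Along its curve,

$$d(\gamma(s))\ge\max\{\kappa s,\ d(y)-s\}\ge\kappa d(y)/2\ge20r,$$

and the length of the curve is at most $2/\kappa$.

Travel along $\gamma$ from its outer end to $y$. At each center $x_j$, take $R_j=d(x_j)/20$, and advance by the arc length $R_j/2$, or by less at the last step. Then $R_j\ge r$, $B_{j+1}\subset2B_j$, and $16B_j\subset B(0,2)\setminus D^\#$. Also $R_0\le1/40$, so $5B_0$ avoids $B(0,1)$.

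A full step taken at parameter $s$ has length at least $\max\{\kappa s/40,\ r/2\}$. For small $r$, there are thus at most $100\kappa^{-1}\log(1/r)$ steps. The balls form a probe that ends at $y$, and Theorem 5.2(i) gives $y\notin\widehat D$. ∎

**Lemma 5.4.** *Let $r\le r_0$, $\delta\le r^3$ and $x\in D$. Then $x$ is $r$-visible if $B(x,r)$ contains a ball $B'$ of radius $r/E$ of one of the following two types:*

*(V) $C_1\le(1-e^{-1/(2r)})\,C$ in $B'$, which includes the case of a void;*

*(F) $(C_1,\rho_1)=(C,\rho)$ in $B'$, and $\Gamma\cap B'$ is the intersection of $B'$ with an $E$-Lipschitz graph through its center, in some orthonormal coordinates.*

*Proof.* See Appendix A. ∎

**Corollary 5.5 (resolution).** *For every $\kappa\in(0,1]$, there is $\alpha>0$, depending only on $\kappa$, with the following property. Let Assumptions 2.1 and 2.2 hold, let $D^\#$ be $\kappa$-accessible, and let $r>0$ satisfy*

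$$2\big(\delta^\alpha+|\log\nu|^{-\alpha}\big)\le r\le r_0.$$

*Suppose that for each $x\in\partial D^\#$, the ball $B(x,r)$ contains a ball of type (V) or (F). Then $D^\#\subset\widehat D$, and*

$$\operatorname{dist}_{\rm Hausdorff}(\widehat D,D^\#)\le40r/\kappa.$$

*Proof.* Take $J=100/\kappa$ and $\alpha=1/(k_0p)$. Since $p\ge8$,

$$T\le2r^{-p}\le2^{-7}\min\{\delta^{-1/k_0},\ |\log\nu|^{1/k_0}\}.$$

This implies (16) and $\delta\le r^3$. Now apply Lemma 5.4 and Theorem 5.3. ∎

**Remark 5.6.** Take exact data and $r=2\delta^\alpha$. Condition (V) then allows a relative loss of stiffness as small as $\exp(-\delta^{-\alpha}/4)$, which is smaller than every power of the homogenization error. If $\delta=\nu=0$, one may let $r\to0$ and recover $D^\#$ exactly.

## 6. Admissible microstructures

Every isotropic $C^{1,1}$ body satisfies Assumption 2.1 with $\delta=0$. More generally, suppose that the stiffnesses $H$-converge to such a medium and that the densities converge weakly. Then $\delta\to0$, by compactness of the embedding $H^1_0\subset L^2$.

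Rates follow from the usual corrector bounds. Suppose that $\bar C$ is constant, and let $X_1,\dots,X_6$ be a basis of the symmetric matrices. Assume that there are fields $\phi_a\in H^1(\mathbb B)^3$ for which the flux errors

$$\mathcal J_a=C:(X_a+e(\phi_a))-\bar C:X_a$$

are divergence free and

$$\|\phi_a\|+\|\mathcal J_a\|_{H^{-1}}+\|\rho-\bar\rho\|_{H^{-1}}\le\delta_0\le1. \tag{17}$$

Appendix B shows that (2) then holds with $\delta=c\,\delta_0^{1/7}$, once $\delta_0$ is small. This covers the following cases.

(a) *Periodic composites* of period $\varepsilon$ with isotropic effective stiffness. The cell correctors give $\delta_0=O(\varepsilon)$. Sharper operator bounds are available in [25].

(b) *Stationary ergodic composites* with rotation-invariant law. The effective stiffness is isotropic, and $\delta_0\to0$ almost surely as the grain size $\varepsilon$ tends to zero.

(c) *Random composites with quantified mixing.* Bounds of the form $\delta_0\le\varepsilon^\gamma$, valid outside an event of small probability, are the basic estimates of quantitative stochastic homogenization. See [26], and [27] for elasticity.

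Whenever $\delta_0\le\varepsilon^\gamma$, Corollary 5.5 gives the resolution

$$O\big(\varepsilon^{\gamma\alpha/7}+|\log\nu|^{-\alpha}\big).$$

No averaging over realizations is involved. A single specimen is imaged, and its law is not used.

## 7. Conclusion

The baseline Neumann-to-Dirichlet map of a finely structured composite determines how much energy a wave field carries near any interior point, up to polynomial factors and down to a length that is a power of the homogenization error. Comparing this information with the differential data recovers the outer shape of softened zones, voids and cracks at one frequency, with no model of the background. The unknown microstructure enters the error algebraically, and only the instrument noise enters logarithmically.

The scope of the result is limited in several ways. The effective medium must be isotropic and $C^{1,1}$, so macroscopic pre-existing scatterers of the kind allowed in [3] are not covered. The damage is a loss of stiffness, and the data are taken on the whole boundary. Visibility has been verified only for defects at least comparable in size to the resolution length. The exponent $\alpha$ has not been optimized, and no numerical implementation has been attempted.

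## Appendix A. Proof of Lemma 5.4

We use the compactness theorem for $H$-convergence [28, §1.4]. It states that any sequence of tensors satisfying (1) on a ball has a subsequence $C_n$ and a limit $C_*$, with the same symmetries, having the following property. If $u_n\rightharpoonup u$ in $H^1$ and $\operatorname{div}(C_n:e(u_n))$ converges strongly in $H^{-1}$, then $C_n:e(u_n)\rightharpoonup C_*:e(u)$ in $L^2$.

Suppose that the lemma fails along a sequence of configurations with $r_n\to0$ and $\delta_n\le r_n^3$. Rescale $B(x_n,3r_n)$ to $B(0,3)$, rotating so that any crack is a graph over the $(y_1,y_2)$-plane. Pass to a subsequence along which:

- all configurations are of the same type;
- the rescaled balls $B'_n$ converge to a ball $B'$;
- in case (F), the graphs converge uniformly to a Lipschitz graph $\Gamma_\infty$;
- the rescaled effective tensors converge uniformly to a constant isotropic tensor $C_\infty$, with shear modulus $\mu_\infty$;
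- the rescaled tensors $C_n$ have an $H$-limit $C_*$.

*Identification of the limit.* Let $\psi\in C_c^\infty(B(0,3))^3$, and let $\psi_n$ be its copy in the original variables. By (2), the rescaling of $L_n^{-1}\bar L_n\psi_n$ differs from $\psi$ by $O(\delta_nr_n^{-2})$ in $L^2$. It is bounded in $H^1$ by the energy estimate. The compactness theorem therefore gives

$$\operatorname{div}(S:e(\psi))=0,\qquad S=C_*-C_\infty.$$

Take $\psi=k^{-1}\chi(y)\,a\sin(k\,\xi\cdot y)$, test with $\psi$, and let $k\to\infty$. This yields $(a\odot\xi):S:(a\odot\xi)=0$ almost everywhere, for all $a$ and $\xi$. By polarization, $S_{ijkl}=-S_{ilkj}$. A tensor that is symmetric in $(i,j)$ and antisymmetric in $(j,l)$ vanishes. Hence $C_*=C_\infty$.

*Test fields.* Put $\zeta=\mathbf e_1+i\mathbf e_3$. Let $Y_\infty$ be a $(2m+1)$-dimensional real space of fields

$$u=\operatorname{Re}\big(g(y_1+iy_3)\,\zeta\big),$$

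where $g$ is a polynomial with $g(0)=0$. These fields are harmonic and divergence free, so they solve the static system for $C_\infty$. Their stress is $2\mu_\infty\operatorname{Re}(g'\,\zeta\otimes\zeta)$.

If $u\ne0$, its strain does not vanish identically on $B'$. Its traction does not vanish identically on $\Gamma_\infty\cap B'$ either. Indeed, the normal $\mathbf n$ satisfies $\zeta\cdot\mathbf n\ne0$, so zero traction would force $g'$ to have infinitely many zeros.

For large $n$ and $u\in Y_\infty$, solve the rescaled equation

$$\operatorname{div}(C_n:e(u_n))+r_n^2\omega^2\rho_nu_n=0\quad\text{in }B(0,3),\qquad u_n=u\quad\text{on }\partial B(0,3).$$

These solutions form a space of dimension $2m+1$. Since $x_n$ is not visible, this space contains a field $u_n$ that violates (14). Normalize the corresponding elements of $Y_\infty$ and pass to a further subsequence. Then, for some nonzero $u\in Y_\infty$,

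$$u_n\rightharpoonup u\ \text{ in }H^1,\qquad C_n:e(u_n)\rightharpoonup C_\infty:e(u)\ \text{ in }L^2.$$

In the original variables, $\|u_n\|^2_{H^1(B(x_n,3r_n))}\le cr_n$.

*Case (V).* Weak lower semicontinuity gives $Q_{B(x_n,r_n)}(u_n)\ge c'r_ne^{-1/(2r_n)}$, with $c'>0$ independent of $n$. This contradicts the failure of (14).

*Case (F).* Choose $\psi\in C_c^\infty(B')^3$ whose pairing with the traction of $u$ on $\Gamma_\infty$ is nonzero. Let $v_n$ equal $\psi$ above the $n$th graph and zero below it. In the original variables, $v_n\in V_1$ and $\|v_n\|_1^2\le c'r_n$. The indicator functions of the upper regions converge in $L^2$. Hence

$$r_n^{-1}A_1(u_n,v_n)\longrightarrow\int_{\text{above }\Gamma_\infty}e(u):C_\infty:e(\psi)\ne0.$$

Thus $Q_{B(x_n,r_n)}(u_n)\ge c''r_n$ with $c''>0$, which is again a contradiction. ∎

## Appendix B. From correctors to Assumption 2.1

Let $\psi\in C_c^\infty(\mathbb B)^3$. Write $e(\psi)=\sum_a\psi_aX_a$, and put $\Psi=\psi+\sum_a\psi_a\phi_a$. Then

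$$C:e(\Psi)-\bar C:e(\psi)=\sum_a\big(\psi_a\mathcal J_a+C:(\nabla\psi_a\odot\phi_a)\big).$$

Since $\operatorname{div}(\psi_a\mathcal J_a)=\mathcal J_a\nabla\psi_a$, (17) gives $\|L\Psi-\bar L\psi\|_{H^{-1}}\le c\delta_0\|\psi\|_{C^3}$. Hence

$$\|L^{-1}\bar L\psi-\psi\|\le c\delta_0\|\psi\|_{C^3}.$$

Now let $\|h\|=1$ and $\bar u=\bar L^{-1}h$, so that $\|\bar u\|_{H^2}\le c$. Cut $\bar u$ off at a distance of order $s$ from $\partial\mathbb B$, and mollify at scale $s$. This produces a field $\psi$ with $\|\bar u-\psi\|_{H^1}\le cs^{1/2}$ and $\|\psi\|_{C^3}\le cs^{-3}$. It follows that

$$\|L^{-1}h-\bar u\|\le c\,(s^{1/2}+\delta_0s^{-3}).$$

The choice $s=\delta_0^{2/7}$ gives (2) with $\delta=c\,\delta_0^{1/7}$. ∎
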